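\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Geodesic local time becomes linear\\ when KPZ amplitudes do not match}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geodesic of length $n$ in exponential last passage percolation visits the diagonal order $n^{1/3}$ times. We consider instead two different media in the Kardar--Parisi--Zhang (KPZ) class, placed on the two sides of the diagonal. They have the same time constant, so that neither is preferred, and each visit to the diagonal costs $M$. We prove that if their Tracy--Widom amplitudes $\sigma_-,\sigma_+$ differ, by however little, then for every $M$ the time constant strictly increases and the geodesic visits the diagonal a linear number of times. As $M\to\infty$ the increase is $(\kappa+o(1))M^{-2}$. The constant $\kappa$ depends on the media only through $\sigma_\pm$, and it vanishes exactly when $\sigma_-=\sigma_+$. The result holds for exponential and geometric weights, and for any weights that converge to the directed landscape with bounded fourth moments.

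Behind this is a rigidity property of the scaling limit: two independent directed landscapes of different amplitudes cannot be glued along a line into a finite directed metric. We show that the cost of crossing the line stays bounded, while detours across it gain a fixed amount at every scale.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

Brownian motion can be assembled from its local time at zero and its excursions, and the two half-lines need not be treated alike in this construction. One may change the diffusivity on one side, or bias the signs of the excursions as in skew Brownian motion \cite{HS}. The result is again a diffusion, whose local time still grows like $t^{1/2}$. This article asks what happens when a similar operation is performed on geodesics in a random planar geometry, and finds a very different answer.

In last passage percolation (LPP) the vertices of $\Z^2$ carry independent random weights, and a geodesic is an up-right path of maximal total weight between its endpoints. Such models are expected to lie in the Kardar--Parisi--Zhang (KPZ) universality class. The passage time over distance $n$ should be $\mu n$ plus $\sigma n^{1/3}$ times a Tracy--Widom variable, and the geodesic should wander by order $n^{2/3}$. We call $\mu$ the \emph{time constant} and $\sigma$ the \emph{amplitude}. The full scaling limit is the directed landscape \cite{DOV}, and convergence to it is known for several solvable models \cite{DV}.

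Ganguly and Zhang constructed a local time for geodesics in the directed landscape \cite{GZ1}. They then proved that it is the limit of $n^{-1/3}$ times the number of visits of the discrete geodesic to the diagonal \cite{GZ2}. The local time and the weight fluctuations thus have the same order $n^{1/3}$. This makes any modification of the model along a line delicate, since a comparison of exponents cannot tell whether it matters. The best known example is the slow bond problem \cite{JL}, solved by Basu, Sidoravicius and Sly \cite{BSS}.

The modification studied here is to put different media on the two sides of the line. Ahlberg, Damron and Sidoravicius \cite{ADS} introduced this setting in first passage percolation. They gave examples in which growth along the interface is faster than in either medium, so that the limit shape acquires a ``pyramid'', and they asked for which pairs of media this occurs. We consider the directed form of their question at coexistence, where the two time constants agree. We show that a mismatch of amplitudes always suffices, and that no finite barrier on the interface can undo its effect.

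\subsection{Directed landscape}
The directed landscape $\cL$ is a random continuous function on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$. Its restrictions to time intervals with disjoint interiors are independent, and
\[
\cL(x,s;y,t)=\max_{z\in\R}\,\big[\cL(x,s;z,u)+\cL(z,u;y,t)\big],\qquad s<u<t.
\]
A \emph{path} is a continuous function $\pi:[s,t]\to\R$. Its length is
\[
\|\pi\|=\inf_{s=t_0<\dots<t_k=t}\ \sum_{i=1}^k\cL(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i).
\]
Refining a partition lowers the sum, so length is additive under concatenation. A \emph{geodesic} is a path whose length equals the value of $\cL$ at its endpoints. Almost surely geodesics exist between all pairs of points, and for a fixed pair the geodesic is almost surely unique \cite{DOV}.

For an open interval $U$ and $x,y\in\overline U$, let $\cL^U(x,s;y,t)$ be the supremum of $\|\pi\|$ over paths from $(x,s)$ to $(y,t)$ that lie in $U$ at all times in $(s,t)$. We write $\cL^+$ and $\cL^-$ when $U$ is $(0,\infty)$ and $(-\infty,0)$.

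\medskip\noindent\textbf{Gluing two landscapes:}
Take amplitudes $\sigma_-,\sigma_+>0$ and independent landscapes $\cL_-,\cL_+$. Let $D_\pm(s,t)=\cL_\pm^\pm(0,s;0,t)$ be the best length of an excursion on either side. For a \emph{toll} $m\ge0$ define
\begin{equation}\label{eq:F}
F_m(s,t)=\sup\sum_{i=1}^k\big(\sigma_{e_i}D_{e_i}(t_{i-1},t_i)-m\big),
\end{equation}
where the supremum is over $k\ge1$, times $s=t_0<\dots<t_k=t$ and signs $e_i\in\{-,+\}$. We set $F_m(s,s)=0$. By KPZ scaling, $F_m(0,t)$ has the law of $t^{1/3}F_{mt^{-1/3}}(0,1)$. The growth rate of the glued model with unit toll is therefore
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\sigma_-,\sigma_+):=\sup_{t>0}t^{-1}\E F_1(0,t)=\sup_{m>0}m^2\,\E F_m(0,1).
\end{equation}

\subsection{Pre-limiting model: two-phase LPP}
The \emph{position} of a vertex $(i,j)\in\Z^2$ is $i-j$. The weight of an up-right path is the sum of the weights of its vertices other than the first. Let $T_{u,v}$ be the maximal weight of a path from $u$ to $v$, with $T_{u,v}=-\infty$ if there is none.

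\begin{defn}\label{def:medium}
A law $\nu$ on $\R$ with finite fourth moment is a \emph{KPZ medium}, with time constant $\mu$ and amplitude $\sigma>0$, if LPP with i.i.d.\ weights of law $\nu$ has the following two properties.
\begin{enumerate}[(i)]
\item For some $\chi>0$, put $v_n(x,s)=(\lfloor ns+\chi n^{2/3}x\rfloor,\lfloor ns-\chi n^{2/3}x\rfloor)$ and
\[
\cK_n(x,s;y,t)=\sigma^{-1}n^{-1/3}\big(T_{v_n(x,s),v_n(y,t)}-\mu n(t-s)\big).
\]
Then copies of the weight field, one for each $n$, can be coupled with $\cL$ so that almost surely $\cK_n\to\cL$ uniformly on compact subsets of $\R^4_\uparrow$.
\item $\sup_n n^{-4/3}\,\E|T_{(0,0),(n,n)}-\mu n|^4<\infty$.
\end{enumerate}
\end{defn}

The exponential law of mean one is a KPZ medium with $\mu=4$ and $\sigma=2^{4/3}$. The geometric law $\nu(\{k\})=(1-q)q^k$, $k\ge0$, is a KPZ medium with
\[
\mu=\frac{2\sqrt q}{1-\sqrt q},\qquad \sigma=\frac{q^{1/6}(1+\sqrt q)^{1/3}}{1-\sqrt q}.
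\]
In both cases (i) is the main theorem of \cite{DV} for classical models, and (ii) follows from \cite{LR} and \cite{BDMMZ} respectively. Replacing each weight $\omega$ by $a+b\omega$, with $b>0$, changes $(\mu,\sigma)$ to $(2a+b\mu,b\sigma)$. Hence every pair $(\mu,\sigma)$ occurs.

Now fix KPZ media $\nu_-,\nu_+$ with a common time constant $\mu$ and amplitudes $\sigma_-,\sigma_+$. Let $\omega^-,\omega^+$ be independent i.i.d.\ fields with these laws. Let $(\xi_i)$ be an independent i.i.d.\ sequence with finite fourth moment. For a \emph{barrier} $M\in\R$, the two-phase model gives the vertex $(i,j)$ the weight
\[
\omega^+_{(i,j)}\ \text{ if } i>j,\qquad \omega^-_{(i,j)}\ \text{ if } i<j,\qquad \xi_i-M\ \text{ if } i=j.
\]
For $i\le j$ let $H_{i,j}$ be its passage time from $(i,i)$ to $(j,j)$, minus $\mu(j-i)$. By the subadditive ergodic theorem, the \emph{excess time constant}
\begin{equation}\label{eq:lambda}
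\lambda(M):=\lim_{n\to\infty}n^{-1}H_{0,n}=\sup_n n^{-1}\E H_{0,n}
\end{equation}
exists almost surely. It is convex and non-increasing in $M$, and we will see that it is finite. Let $Z_n$ be the local time of a geodesic from $(0,0)$ to $(n,n)$, that is, the number of its diagonal vertices other than $(0,0)$. If there are several geodesics, any of them may be used.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For any two KPZ media with the same time constant, and any law of $\xi$ as above,
\[
\lim_{M\to\infty}M^2\lambda(M)=\kappa(\sigma_-,\sigma_+)<\infty .
\]
This limit is positive if and only if $\sigma_-\ne\sigma_+$. In that case:
\begin{enumerate}[(a)]
\item $\lambda(M)>0$ for every $M\in\R$.
\item For every $M\in\R$, almost surely every limit point of $Z_n/n$ lies between the two one-sided derivatives of $-\lambda$ at $M$. Both are strictly positive, and both equal $(2\kappa+o(1))M^{-3}$ as $M\to\infty$.
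\end{enumerate}
\end{theorem}

The positivity of $\kappa$ comes from the following statement about the scaling limit.

\begin{theorem}\label{thm:glue}
\begin{enumerate}[(a)]
\item If $\sigma_-=\sigma_+$, then $F_0(0,1)$ is stochastically dominated by $\sigma_+\cL(0,0;0,1)$, and $\kappa=0$.
\item If $\sigma_-\neq\sigma_+$, there are $c,C>0$ such that
\[
\E F_m(0,1)\ge c\log(1/m)-C\qquad\text{for all } m\in(0,1).
\]
In particular $\kappa>0$. Moreover, almost surely $F_0(0,1)=\infty$, and no continuous function $d:\R^4_\uparrow\to\R$ satisfies the reverse triangle inequality and dominates both $\sigma_+\cL_+^+$ on $\{x,y>0\}$ and $\sigma_-\cL_-^-$ on $\{x,y<0\}$.
\end{enumerate}
\end{theorem}

So the directed landscape has no two-sided analog with unequal amplitudes, in contrast with Brownian motion.

The simplest instance of Theorem \ref{thm:main} starts from exponential LPP with the centered weights $\omega-2$, whose time constant is zero. Multiply the weights on one side of the diagonal by $1+\delta$. For every $\delta>0$ the time constant becomes positive, whatever finite penalty is charged on the diagonal.

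There is also a consequence for the totally asymmetric exclusion process from step initial data, where the weights are the waiting times of the particles at the bonds. Let the waiting times be $1+\mathrm{Geom}(q)$ on one half-line and exponential of rate $2(1-\sqrt q)$ on the other. Each half alone has maximal current $(1-\sqrt q)/2$. Their amplitudes differ, because $q^{1/6}(1+\sqrt q)^{1/3}<2^{1/3}$. The joined system therefore carries a strictly smaller current, even when the connecting bond is instantaneous.

We should say what is not proved. For weights other than affine images of the exponential and geometric laws, the conditions of Definition \ref{def:medium} are a hypothesis. For distinct media of equal amplitude we obtain $\lambda(M)=o(M^{-2})$, but we do not show that $\lambda(M)$ is eventually zero. We do not determine how fast $\kappa$ vanishes as $\sigma_+/\sigma_-\to1$. The original question of \cite{ADS}, for undirected first passage percolation, remains open.

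We close this subsection with some related work. The nearest result is the theorem of \cite{BSS} that any reinforcement of the diagonal in exponential or Poissonian LPP raises the time constant. Sarkar, Sly and Zhang \cite{SSZ} showed, using local time estimates, that the increase is smaller than any power of the reinforcement. In that problem the effect disappears once the diagonal is made repulsive. Here it survives an arbitrarily strong repulsion, which requires crossings of the diagonal to be controlled on the KPZ scale. Landscapes with a boundary were constructed by Dauvergne and Zhang \cite{DZ}, and the decomposition of the landscape into independent spatial pieces was studied by Ganguly, Ginsburg and Himwich \cite{GGH}. We use only an elementary form of this independence. Finally, Sinai \cite{Sinai} proved that a symmetric random copolymer is localized at the interface between two solvents. There the randomness is attached to the monomers rather than to the plane, and the gain is visible at a single scale.

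\subsection{Idea of proof}
Suppose that $\sigma_+>\sigma_-$. We build both halves from one landscape, take its geodesic $\gamma$ over unit time, and place the interface at a uniformly random location $a$. We then compare two effects.

The first is the cost of a toll $m=r^{1/3}$. We smooth $\gamma$ so that it meets the interface at most twice in each time block of length $r$. About $r^{-1/3}$ blocks are affected, which is the local time exponent, and each costs about $r^{1/3}$. The total cost is therefore bounded as $r\to0$. The different amplitudes have no effect on the mean at this stage, by reflection symmetry.

The second is the gain from detours. Suppose that during a time block of length $\rho$ the geodesic runs at distance of order $\rho^{2/3}$ from the interface, on the side of smaller amplitude. With probability bounded below, the block contains two short segments of nearly the same large length $K\rho^{1/3}$, one on each side, and $\gamma$ uses the nearer one. In the glued model the other one is worth about $(\sigma_+-\sigma_-)K\rho^{1/3}$ more. For large $K$ this pays for the trip across the interface and back. There are order $\rho^{-1/3}$ such blocks, so each scale gains a constant. Detours at different scales start from different distances to the interface, and hence never overlap. Summing over the scales between $r$ and $1$ gives $c\log(1/r)$.

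The passage to the lattice uses the fact that a barrier $M$ is a toll of order one on the time scale $M^3$.

Several ingredients come from earlier work. Improving a geodesic near the diagonal at many scales is the strategy of \cite{BSS}, and planting a favorable pattern along a geodesic goes back to van den Berg and Kesten \cite{vdBK}. The description of the landscape around a geodesic by Brownian and Bessel processes is due to Dauvergne, Sarkar and Vir\'ag \cite{DSV}. To control the environment selected by $\gamma$ we use a version of the greedy lattice animal bounds of \cite{CGGK,Martin}.

\subsection*{Organization of the remaining text}
Section \ref{sec:prelim} sets up notation and basic estimates. Section \ref{sec:conv} proves Theorem \ref{thm:main}, assuming Theorem \ref{thm:glue}. Section \ref{sec:glue} proves Theorem \ref{thm:glue}, assuming the existence of profitable detours (Proposition \ref{prop:detour}), which is established in Section \ref{sec:detour}. Appendix \ref{app} contains the proofs of two moment bounds.

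\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $x_+=\max(x,0)$ and $\osc(\pi)=\max\pi-\min\pi$, and we fix $\alpha=1/100$. The letters $c,C$ stand for positive constants whose values may vary. They may depend on the media and the amplitudes. The length of a path is a Borel function of the landscape and the path, so suprema over paths are measurable once the probability space is completed.

\subsection{Properties of the directed landscape}

\subsubsection{Basic symmetries and estimates}
The law of $\cL$ is invariant under translations, under time reversal, and under the scaling by $b$, $b^2$, $b^3$ of length, space and time. The law of $\cL(x,s;y,t)+(x-y)^2/(t-s)$ is invariant under shears \cite[Lemma 10.2]{DOV}. The law of $\cL$ is also invariant under $x\mapsto-x$, since exponential LPP has this symmetry.

The variable $\cL(0,0;0,1)$ has the GUE Tracy--Widom law \cite{TW}. Its mean is negative, and
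\begin{equation}\label{eq:TW}
\PP[\cL(0,0;0,1)\ge u]\ge e^{-Cu^{3/2}}\qquad(u\ge1).
\end{equation}
On a compact interval, the increments of $x\mapsto\cL(0,0;x,1)$ are absolutely continuous with respect to those of a Brownian motion of variance $2$ \cite{CH}.

For a compact time interval $J$ and $z\in\R$, let $R(J,z)$ be the least $R\ge1$ such that
\begin{equation}\label{eq:R}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le R\,(t-s)^{1/4}(1+|x-z|+|y-z|)^{\alpha}
\end{equation}
for all $x,y\in\R$ and all $s<t$ in $J$. The bound of \cite[Corollary 10.7]{DOV}, which has $(t-s)^{1/3}$ and logarithmic factors on the right, gives
\begin{equation}\label{eq:Rtail}
\PP[R(J,z)>u]\le Ce^{-cu^{3/2}}.
\end{equation}
Here and in the next two lemmas, the constants depend only on an upper bound for the length of $J$.

\begin{lemma}\label{lem:path}
Let $R=R(J,z)$, and let $\pi$ be a path on $[s,t]\subset J$.
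\begin{enumerate}[(a)]
\item $\|\pi\|\le-\osc(\pi)^2/(t-s)+3R(t-s)^{1/4}(1+2\max|\pi-z|)^\alpha$.
\item If $\pi$ is a geodesic with endpoints within $b$ of $z$, then it stays within $CR(1+b)^\alpha(t-s)^{5/8}$ of the linear function with the same endpoints.
\item $\|\pi\|=\lim_{h\downarrow0}\big\|\pi|_{[s+h,t-h]}\big\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply \eqref{eq:R} to the partition given by the times at which $\pi$ attains its extremes.

For (b), split $\pi$ at a time of maximal deviation $e$. This increases the sum of the quadratic terms by at least $4e^2/(t-s)$, so $e^2\le R(t-s)^{5/4}(1+2b+2e)^\alpha$. If $e\le1+b$ the claim follows. Otherwise the inequality gives $e\le CR$, and substituting this on its right side gives the claim again.

For (c), the two end pieces have length at most $O(h^{1/4})$ by (a), so $\|\pi\|$ is at most the lower limit. By continuity of $\cL$, the sum over a partition of $[s,t]$ is the limit of the sums over the partitions of $[s+h,t-h]$ with the same interior points. So $\|\pi\|$ is at least the upper limit.
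\end{proof}

\subsubsection{Paths confined to a half-plane}

\begin{lemma}\label{lem:confine}
Let $R=R(J,z)$ and $[s,t]\subset J$. Let $x,y\ge a$ be within $b$ of $z$. There is a path from $(x,s)$ to $(y,t)$ that is larger than $a$ on $(s,t)$ and has length at least
\[
-\frac{(x-y)^2}{t-s}-CR^4(1+b)^{2\alpha}(t-s)^{1/4}.
\]
The same holds with the inequalities involving $a$ reversed.
\end{lemma}
\begin{proof}
Let $\phi(u)$ be the linear function from $(x,s)$ to $(y,t)$ plus $B\min(u-s,t-u)^{5/8}$, where $B=C_1R^2(1+b)^\alpha$. Mark the points of the graph of $\phi$ at the times $s+2^{-k}(t-s)$ and $t-2^{-k}(t-s)$, $k\ge1$. Join consecutive marked points by geodesics.

Two consecutive points at time distance $h$ both have position at least $a+Bh^{5/8}$. By Lemma \ref{lem:path}(b), the geodesic between them deviates by at most $CR(1+b+CB)^\alpha h^{5/8}$. This is less than $Bh^{5/8}$ if $C_1$ is large. We thus obtain a continuous path that is larger than $a$ on $(s,t)$.

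By Lemma \ref{lem:path}(c), its length is the sum of the lengths of the geodesics. By \eqref{eq:R} and Jensen's inequality, this sum is at least $-\int_s^t(\phi')^2-CB(t-s)^{1/4}$. Finally $\int_s^t(\phi')^2\le(x-y)^2/(t-s)+CB^2(t-s)^{1/4}$.
\end{proof}

In particular,
\begin{equation}\label{eq:Flower}
F_m(s,t)\ge-CR^4-m\qquad(0\le s\le t\le1),
\end{equation}
where $R$ is the constant $R([0,1],0)$ of $\cL_+$. So the expectations in \eqref{eq:kappa} are well defined, and $\kappa\ge0$.

\begin{lemma}\label{lem:cont}
Almost surely $\cL^+$ is finite and continuous on $\{x,y\ge0,\ s<t\}$. The same holds for $\cL^-$ on $\{x,y\le0,\ s<t\}$.
\end{lemma}
\begin{proof}
Finiteness follows from Lemma \ref{lem:confine}. Let $(p_k;q_k)$ and $(p_k';q_k')$ both converge to $(x,s;y,t)$. Let $\pi_k$ be an admissible path whose length is within $1/k$ of $\cL^+(p_k;q_k)$. These lengths are bounded below, so the paths $\pi_k$ are uniformly bounded by Lemma \ref{lem:path}(a).

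Fix a small $h>0$. Replace the part of $\pi_k$ before time $s+h$ by the path from $p_k'$ to $(\pi_k(s+h),s+h)$ given by Lemma \ref{lem:confine}. The quadratic term in that lemma differs by $o(1)$, as $k\to\infty$, from the one in the upper bound \eqref{eq:R} for the part removed. So the loss is at most $O(h^{1/4})+o(1)$. Do the same after time $t-h$, and then let $h\to0$. This gives $\liminf_k[\cL^+(p_k';q_k')-\cL^+(p_k;q_k)]\ge0$. The roles of the two sequences can be exchanged.
\end{proof}

\subsection{Properties of KPZ media}

\subsubsection{Convergence of restricted passage times}
We identify a vertex $(i,j)$ with the point $\big((i-j)/(2\chi n^{2/3}),(i+j)/(2n)\big)$, which $v_n$ maps to it. For an interval $U$, define $\cK_n^U$ like $\cK_n$, using only lattice paths whose rescaled positions lie in $U$.

\begin{lemma}\label{lem:restr}
Suppose that $\cK_n\to\cL$ locally uniformly, and that $(p_n;q_n)\to(p;q)=(x,s;y,t)\in\R^4_\uparrow$. Let $U$ be an open interval containing $x$ and $y$.
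\begin{enumerate}[(a)]
\item If all $\cL$-geodesics from $p$ to $q$ stay in $U$, then for large $n$ so do all lattice geodesics from $p_n$ to $q_n$.
\item $\liminf_n\cK_n^U(p_n;q_n)\ge\cL^U(p;q)$.
\item If $x=y=0$ and $w>0$, then $\limsup_n\cK_n^{[0,\infty)}(p_n;q_n)\le\cL^{(-w,\infty)}(p;q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_n\to z=(\zeta,u)$, with $\zeta\notin\{x,y\}$ and $u\in[s,t]$. We claim that
\begin{equation}\label{eq:through}
\limsup_n\,[\cK_n(p_n;z_n)+\cK_n(z_n;q_n)]\le\cL(p;z)+\cL(z;q),
\end{equation}
where the right side means $-\infty$ if $u\in\{s,t\}$. This is clear for $s<u<t$. If $u=s$, put $p'=(x,s-h)$. Then
\[
\cK_n(p_n;z_n)\le\cK_n(p';z_n)-\cK_n(p';p_n)\longrightarrow\cL(p';z)-\cL(p';p),
\]
and this limit tends to $-\infty$ as $h\to0$, by \eqref{eq:R}. The case $u=t$ is symmetric.

If (a) fails, then along a subsequence the lattice geodesics contain vertices converging to a point of $\partial U\times[s,t]$. By \eqref{eq:through}, some $\cL$-geodesic passes through that point, a contradiction.

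For (b), take a path $\pi$ in $U$ from $p$ to $q$. By Lemma \ref{lem:path}(b), there is a partition so fine that all geodesics between consecutive points of $\pi$ stay in $U$. Applying (a) to each step shows that the lower limit is at least $\|\pi\|$.

For (c), use \eqref{eq:through} and \eqref{eq:R} to choose $b$ so large that lattice paths reaching position $b$ eventually have rescaled weight below $\cL^{(-w,\infty)}(p;q)$. For a sequence of lattice paths staying in $[0,b]$, fix a partition $(t_i)$ of $[s,t]$. Pass to a subsequence along which their vertices at these times converge to points $z_i\in[0,b]\times\{t_i\}$. The upper limit of the rescaled weights is at most $\sum_i\cL(z_{i-1};z_i)$. If the partition is fine enough, the geodesics between the $z_i$ stay in $(-w,\infty)$, so this sum is at most $\cL^{(-w,\infty)}(p;q)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U_1,\dots,U_k$ be disjoint open intervals. One can couple $\cL$ with independent landscapes $\cL_1,\dots,\cL_k$ so that, for each $i$, every path that lies in $U_i$ except possibly at its endpoints has the same length in $\cL$ and in $\cL_i$.
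\end{lemma}
\begin{proof}
Take independent exponential fields $\omega^1,\dots,\omega^k$. For each $n$, form a further i.i.d.\ exponential field that agrees with $\omega^i$ at the vertices with rescaled position in $U_i$, for every $i$. The $k+1$ rescaled passage time fields are jointly tight. Along a subsequence, we may therefore assume that they converge almost surely, locally uniformly, to landscapes $\cL_1,\dots,\cL_k,\cL$, of which the first $k$ are independent.

Suppose that all geodesics from $p$ to $q$, in both $\cL$ and $\cL_i$, stay in $U_i$. Then $\cL(p;q)=\cL_i(p;q)$ by Lemma \ref{lem:restr}(a). By Lemma \ref{lem:path}(b), this applies to every step of every sufficiently fine partition of a path in $U_i$. Endpoints on $\partial U_i$ are covered by Lemma \ref{lem:path}(c).
\end{proof}

Thus the law of $F_m$ is unchanged if we take $\cL_-=\cL_+=\cL$ in \eqref{eq:F}.

\subsubsection{Passage time estimates}

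\begin{lemma}\label{lem:max}
In a KPZ medium, let $S_{i,j}=T_{(i,i),(j,j)}-\mu(j-i)$. Then $\E\big[(\max_{0\le i\le j\le\ell}S_{i,j})^4\big]\le C\ell^{4/3}$.
\end{lemma}
\begin{proof}
This is Ottaviani's argument, used twice. By Definition \ref{def:medium}(ii), there is $C_1$ with $\PP[S_{i,j}\ge-C_1\ell^{1/3}]\ge1/2$ whenever $0\le j-i\le\ell$. The event that $j$ is the first index with $\max_{i\le j}S_{i,j}>u$ is independent of $S_{j,\ell}$. By superadditivity,
\[
\PP\Big[\max_{i\le j\le \ell}S_{i,j}>u\Big]\le2\,\PP\Big[\max_{i\le \ell}S_{i,\ell}>u-C_1\ell^{1/3}\Big]\le4\,\PP\big[S_{0,\ell}>u-2C_1\ell^{1/3}\big].
\]
The second inequality is obtained in the same way, from the last index $i$ at which $S_{i,\ell}$ exceeds the threshold. Now apply (ii) again.
\end{proof}

The next lemma is the lattice counterpart of Lemma \ref{lem:confine}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:gate}
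For each KPZ medium there are $B,C>0$ such that the following holds for all large $\ell$. Let $w(\ell)$ be the least integer that is at least $B\ell^{2/3}$ and has the parity of $\ell$. Take two vertices $\ell$ steps apart, whose positions are, in order, $(0,w(\ell))$, $(w(\ell),0)$ or $(w(\ell),w(\ell))$. Let $T^*$ be the maximal weight of a path between them whose other vertices all have positive position, not counting any weight on the diagonal. Then $\E\big[(\mu\ell/2-T^*)_+^4\big]\le C\ell^{4/3}$.
\end{lemma}

\section{Convergence of the excess time constant}\label{sec:conv}

In this section we prove Theorem \ref{thm:main}, assuming Theorem \ref{thm:glue}. We couple the two media, independently of each other, with $\cL_-$ and $\cL_+$ as in Definition \ref{def:medium}(i). Their rescaled passage times are denoted by $\cK_{n,-}$ and $\cK_{n,+}$.

An \emph{excursion} of a lattice path is its part between consecutive diagonal vertices $(i,i)$ and $(j,j)$. Its \emph{duration} is $j-i$, and its \emph{centered weight} is its two-phase weight minus $\mu(j-i)$.

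We begin with a crude bound, for $M\ge 0$. For an interval $I$ of integers, let
\[
Y(I)=\max_{\pm}\max_{i\le j\in I}\big(T^\pm_{(i,i),(j,j)}-\mu(j-i)\big)+\max_{j\in I}\big(|\omega^-_{(j,j)}|+|\omega^+_{(j,j)}|+|\xi_j|\big),
\]
where $T^\pm$ is the passage time in $\omega^\pm$. An excursion within $I$ has centered weight at most $Y(I)-M$. By Lemma \ref{lem:max}, $\E Y(I)^4\le C|I|^{4/3}$.

Let $I_{k,a}=[a2^k,(a+3)2^k]\cap\Z$. A path has at most one excursion that starts in $[a2^k,(a+1)2^k)$ and has duration in $[2^k,2^{k+1})$, and this excursion lies within $I_{k,a}$. For $\ell\le n$ and $u\ge0$, put
\[
\Sigma_n(u,\ell)=\sum_{k\ge0:\,2^k\le\ell}\ \sum_{0\le a<n/2^k}\big(Y(I_{k,a})-u\big)_+.
\]
Since $\E(Y(I_{k,a})-u)_+\le C\min(2^{k/3},2^{4k/3}u^{-3})$, we have
\begin{equation}\label{eq:Sigma}
\E\Sigma_n(u,\ell)\le Cn\min\big(1,\ u^{-2},\ \ell^{1/3}u^{-3}\big).
\end{equation}
Also $H_{0,n}\le\Sigma_n(M,n)$. Hence
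\begin{equation}\label{eq:crude}
\lambda(M)\le C\min(1,M^{-2})\qquad(M\ge0).
\end{equation}
For $M<0$ we have $\lambda(M)\le\lambda(0)+|M|$, so $\lambda$ is finite everywhere.

\begin{prop}\label{prop:lower}
$\liminf_{M\to\infty}M^2\lambda(M)\ge\kappa$.
\end{prop}

\begin{prop}\label{prop:upper}
$\limsup_{M\to\infty}M^2\lambda(M)\le\kappa$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two propositions and \eqref{eq:crude} give the limit and its finiteness. Theorem \ref{thm:glue} determines when it is positive. Part (a) follows because $\lambda$ is non-increasing.

For (b), evaluate the geodesic for barrier $M$ in the model with barrier $M'$. This gives $H_{0,n}(M')\ge H_{0,n}(M)-(M'-M)Z_n$. Divide by $n$, let $n\to\infty$, and then let $M'\to M$ from each side along a sequence. This places the limit points of $Z_n/n$ between the one-sided derivatives of $-\lambda$. A positive convex function that tends to zero has strictly negative one-sided derivatives. Their asymptotics follow by comparing them with the difference quotients at $M'=(1\pm\eps)M$ and letting $\eps\to0$.
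\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $m>2\eps>0$ and an integer $k\ge3$. Let $n$ be the least multiple of $k$ with $(m-2\eps)n^{1/3}\ge M$, and put $\ell=2n/k$. For $0\le i\le k$ let $u_i=(in/k,in/k)$. Let $g_i^\pm$ be the vertex on the same antidiagonal as $u_i$ with position $\pm w_\pm(\ell)$, where $w_\pm$ is given by Lemma \ref{lem:gate} for the medium $\nu_\pm$.

That lemma provides paths from $g_{i-1}^\pm$ to $u_i$ and from $u_i$ to $g_{i+1}^\pm$ that meet the diagonal only at $u_i$. Not counting the weight of $u_i$, all four have weight at least $\mu\ell/2-U_i$, where $U_i\ge0$ and $\E U_i^4\le C\ell^{4/3}$. So for $j\ge i+3$ there is an excursion from $u_i$ to $u_j$, on either side, with centered weight at least
\[
\sigma_\pm n^{1/3}\cK^\pm_{n,\pm}(g^\pm_{i+1};g^\pm_{j-1})-U_i-U_j+\xi_{jn/k}-M.
\]
The superscript on $\cK$ denotes restriction to the open half-line. Define
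\[
F^{n,k}=\max\sum_{l=1}^h\Big(\sigma_{e_l}\cK_{n,e_l}^{e_l}\big(g^{e_l}_{i_{l-1}+1};g^{e_l}_{i_l-1}\big)-m\Big),
\]
where the maximum is over all signs $e_l$ and all sequences $0=i_0<\dots<i_h=k$ with gaps at least $3$. By the choice of $n$,
\[
n^{-1/3}H_{0,n}\ge F^{n,k}-2\sum_{i=0}^k(n^{-1/3}U_i-\eps)_+-n^{-1/3}\sum_{i=0}^k|\xi_{in/k}|.
\]
The middle term has mean at most $Ck\cdot k^{-4/3}\eps^{-3}$. The mean of the last term tends to zero as $n\to\infty$.

As $n\to\infty$, the vertex $g_i^\pm$ converges in rescaled coordinates to $(\pm\beta_\pm k^{-2/3},i/k)$, for some constants $\beta_\pm>0$. Define $F^{\infty,k}$ like $F^{n,k}$, using these points and $\cL_\pm^\pm$. By Lemma \ref{lem:restr}(b), $\liminf_nF^{n,k}\ge F^{\infty,k}$. By Lemma \ref{lem:cont}, applied to each fixed sum in \eqref{eq:F}, $\liminf_kF^{\infty,k}\ge F_m(0,1)$.

Fatou's lemma applies to both limits, as the choice $h=1$ shows. Indeed, for fixed $k$ the negative part of $F^{n,k}$ is bounded in $L^4$, by the third case of Lemma \ref{lem:gate}. Also $F^{\infty,k}\ge-CR^4-m$ for all $k$, by Lemma \ref{lem:confine}.

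Finally $\lambda(M)\ge n^{-1}\E H_{0,n}$ by \eqref{eq:lambda}, and $M^2n^{-2/3}\to(m-2\eps)^2$. Letting $M\to\infty$ and then $k\to\infty$ gives
\[
\liminf_{M\to\infty}M^2\lambda(M)\ge(m-2\eps)^2\,\E F_m(0,1).
\]
Let $\eps\to0$ and take the supremum over $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $1\ge m>2\eps>0$. Put $n=\lceil(M/m)^3\rceil$ and $G=\max_{0\le i\le j\le n}H_{i,j}\ge0$.

\medskip\noindent\textbf{Step 1: reduction to one window.}
Consider a path from $(0,0)$ to $(Nn,Nn)$, and divide $[0,Nn]$ into $N$ windows of length $n$. The excursions contained in a given window are consecutive, so together they contribute at most a copy of $G$.

Every other excursion contains some multiple $ln$ in its interior, and there is at most one such excursion for each $l$. If its duration is less than $n$, it contributes at most $Y([(l-1)n,(l+1)n]\cap\Z)$, which has mean at most $Cn^{1/3}$. The excursions of duration at least $n$ contribute at most the sum of $Y(I_{k,a})$ over $n/2<2^k\le Nn$ and $0\le a<Nn/2^k$. This sum has mean at most $CNn^{1/3}$. Letting $N\to\infty$ gives
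\begin{equation}\label{eq:window}
\lambda(M)\le n^{-2/3}\big(n^{-1/3}\E G+C\big),
\end{equation}
with $C$ independent of $m$.

\medskip\noindent\textbf{Step 2: uniform integrability.}
For $\theta\in(0,1)$ we have
\[
G\le\Sigma_n(M,\theta n)+\sum_{\theta n<2^k\le n}\ \sum_{0\le a<n/2^k}Y(I_{k,a}).
\]
After division by $n^{1/3}$, the first term has mean at most $C\theta^{1/3}m^{-3}$ by \eqref{eq:Sigma}. The second term is then bounded in $L^4$ for fixed $\theta$. So $n^{-1/3}G$ is uniformly integrable as $M\to\infty$.

\medskip\noindent\textbf{Step 3: comparison with the landscapes.}
For $w>0$ let $\widehat\cL_\pm(x,s;y,t)=\cL_\pm(x\mp w,s;y\mp w,t)$. These are independent landscapes. Define $\widehat D_\pm$ and $\widehat F$ from them, and note that their laws do not depend on $w$.

Fix $\delta>0$. We claim that $w$ can be chosen so that the following holds with probability at least $1-\delta$, for all large $M$. Every excursion from $(i,i)$ to $(j,j)$ on side $\pm$, with $0\le i<j\le n$, has centered weight at most
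\begin{equation}\label{eq:exc}
n^{1/3}\big(\sigma_\pm\widehat D_\pm(i/n,j/n)+\eps\big)-M.
\end{equation}

First choose $\theta$ small. By \eqref{eq:Sigma} and Markov's inequality, $\Sigma_n(\eps n^{1/3}/4,\theta n)\le\eps n^{1/3}/4$ except with probability $C\theta^{1/3}\eps^{-4}$. On this event, all excursions of duration at most $\theta n$ have centered weight at most $\eps n^{1/3}/2-M$. By Lemma \ref{lem:confine}, with probability close to one we also have $\sigma_\pm\widehat D_\pm(s,t)\ge-\eps/2$ whenever $0\le s<t\le1$ and $t-s\le\theta$. This gives \eqref{eq:exc} for the short excursions.

Next choose $w$ small. By Lemma \ref{lem:cont}, with probability close to one,
\[
\sigma_+\cL_+^{(-w,\infty)}(0,s;0,t)=\sigma_+\widehat\cL_+^+(w,s;w,t)\le\sigma_+\widehat D_+(s,t)+\eps/2
\]
for all $s,t\in[0,1]$ with $t-s\ge\theta$. This set of pairs is compact, and $\widehat D_+$ is continuous on it. So Lemma \ref{lem:restr}(c) shows that, on the same event and for large $n$,
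\[
\sigma_+\cK_{n,+}^{[0,\infty)}(0,s;0,t)\le\sigma_+\widehat D_+(s,t)+3\eps/4
\]
for all these pairs. The left half-plane is treated in the same way. The maximum of $|\omega^\pm_{(j,j)}|+|\xi_j|$ over $0\le j\le n$ is $o(n^{1/3})$ in probability, since these variables have finite fourth moments. This gives \eqref{eq:exc} for the long excursions and proves the claim.

For large $M$ we have $M\ge(m-\eps)n^{1/3}$. Summing \eqref{eq:exc} over excursions and using \eqref{eq:Flower}, we obtain
\[
n^{-1/3}G\le\sup_{0\le s\le t\le1}\widehat F_{m-2\eps}(s,t)\le\widehat F_{m-2\eps}(0,1)+CR^4+2
\]
with probability at least $1-\delta$. The supremum is non-negative, and its law does not depend on $\delta$. By Step 2 and \eqref{eq:kappa},
\[
\limsup_{M\to\infty} n^{-1/3}\E G\le\kappa(m-2\eps)^{-2}+C.
\]
Together with \eqref{eq:window}, this gives $\limsup M^2\lambda(M)\le\kappa m^2(m-2\eps)^{-2}+Cm^2$. Let $\eps\to0$, and then $m\to0$.
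\end{proof}

\section{Divergence of the glued landscape}\label{sec:glue}

We now prove Theorem \ref{thm:glue}. By Lemma \ref{lem:local}, we may use a single landscape $\cL$ on both sides. By reflection, we may assume that $\sigma_+\ge\sigma_-$. Let $\gamma$ be the geodesic from $(0,0)$ to $(0,1)$.

We place the interface at a position $a$ that is uniform on $[-A,A]$ and independent of $\cL$. Let $\eta$ be a path from $(a,-1)$ to $(a,2)$ that visits $a$ finitely many times. Define $\val_m(\eta)$ as the sum, over its excursions from $a$, of $\sigma_\pm$ times the length, minus $m$. The sign is $+$ for excursions to the right of $a$. By translation invariance, the supremum of $\val_m(\eta)$ over all such paths has the law of $F_m(0,3)$.

Fix $N\in\N$, and put $r=1/N$ and $m=r^{1/3}$. For $0\le j<N$, say that block $j$ is \emph{hit} if $\gamma$ visits $a$ during $[jr,(j+1)r]$. Let $s_j\le t_j$ be the first and last such visits. We modify $\gamma$ in two ways, both using Lemma \ref{lem:confine}.
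\begin{itemize}
\item Whenever $s_j<t_j$, replace $\gamma$ on $[s_j,t_j]$ by a path that is larger than $a$ on $(s_j,t_j)$.
\item Add paths from $(a,-1)$ to $(0,0)$ and from $(0,1)$ to $(a,2)$ that meet $a$ only at times $-1$ and $2$.
\end{itemize}
We take each new piece to satisfy the bound of Lemma \ref{lem:confine}, at the scale specified in Section \ref{ssec:cost}. Call the resulting path $\gamma_N$. It visits $a$ at most twice in each hit block, and at no other time in $(-1,2)$.

\begin{prop}\label{prop:cost}
For each $A$ there is $C$ such that $\E\val_m(\gamma_N)\ge-C$ for all $N$.
\end{prop}

\begin{prop}\label{prop:detour}
Suppose that $\sigma_+>\sigma_-$. There are constants $W,A_0,p_*>0$ with the following property. For every interval $J=[t,t+3\rho]\subset[1/3,2/3]$, with probability at least $p_*$ there is $z\in[-A_0,A_0]$ such that, for every $a\in z+\rho^{2/3}[W+1,W+2]$:
\begin{enumerate}[(i)]
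\item $\rho^{2/3}\le a-\gamma\le(2W+2)\rho^{2/3}$ throughout $J$;
\item there is a path on $J$, with the same endpoints as $\gamma|_J$, that visits $a$ exactly twice. Its three parts $\eta_1,\eta_2,\eta_3$ lie to the left, right and left of $a$, and
\[
\sigma_-\|\eta_1\|+\sigma_+\|\eta_2\|+\sigma_-\|\eta_3\|\ge\sigma_-\big\|\gamma|_J\big\|+3\rho^{1/3}.
\]
\end{enumerate}
\end{prop}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Suppose that $\sigma_-=\sigma_+$. Since $D_\pm(s,t)\le\cL(0,s;0,t)$, we have $F_0(0,1)\le\sigma_+\cL(0,0;0,1)$. The right side has negative mean, so $\kappa\le0$. We saw after \eqref{eq:Flower} that $\kappa\ge0$. This proves (a).

Now let $\sigma_+>\sigma_-$. Take $A=A_0+W+2$, and fix $\Lambda\ge9$ with $\Lambda^{2/3}>2W+2$. Consider the scales $\rho=\Lambda^{-l}$, for $1\le l\le\log_\Lambda N$. For each of them, choose $\lfloor1/(9\rho)\rfloor\ge1/(18\rho)$ intervals of length $3\rho$ in $[1/3,2/3]$ with disjoint interiors. Call such an interval \emph{good} if (i) and (ii) of Proposition \ref{prop:detour} hold for it with our random $a$. Since $a$ is independent of $\cL$, each interval is good with probability at least $p_*\rho^{2/3}/(2A)$.

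By (i) and the choice of $\Lambda$, good intervals of different scales are disjoint. A good interval contains no visit of $\gamma$ to $a$, and it is longer than $r$. It is therefore disjoint from every $[s_j,t_j]$, so $\gamma_N=\gamma$ on it. We can thus insert the detours from (ii) into $\gamma_N$ on all good intervals at once.

A detour of scale $\rho$ adds two excursions. It therefore increases $\val_m$ by at least $3\rho^{1/3}-2r^{1/3}\ge\rho^{1/3}$. The expected gain from each scale is at least
\[
\frac1{18\rho}\cdot\frac{p_*\rho^{2/3}}{2A}\cdot\rho^{1/3}=\frac{p_*}{36A}.
\]
With Proposition \ref{prop:cost}, this gives $\E F_{N^{-1/3}}(0,3)\ge c\log N-C$. The bound on $\E F_m(0,1)$ follows by scaling and monotonicity in $m$. In particular $\kappa>0$ and $\E F_0(0,1)=\infty$.

Next, $F_0(0,1)\ge\sum_{i=1}^NF_0((i-1)/N,i/N)$. The right side is distributed as $N^{-1/3}$ times a sum of $N$ independent copies of $F_0(0,1)$. It tends to infinity in probability by the law of large numbers, so $F_0(0,1)=\infty$ almost surely.

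Finally, a function $d$ as in the statement would satisfy $d(0,s;0,t)\ge\sigma_\pm D_\pm(s,t)$, by its continuity and Lemma \ref{lem:cont}. The reverse triangle inequality would then give $d(0,0;0,1)\ge F_0(0,1)=\infty$.
\end{proof}

\subsection{The cost of crossing the interface}\label{ssec:cost}

The cost of modifying $\gamma$ in a block depends on the environment near $\gamma$, which $\gamma$ itself selects. We handle this with the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:greedy}
Let $Y_j(v)\ge1$, for $0\le j<N$ and $v\in\Z$, have a common law with finite fourth moment. Suppose that the families $Y_j(\cdot)$ are independent for different $j$. Put
\[
\Theta=\sup\frac{\sum_{j<N}Y_j(v_j)}{N+\sum_{j<N}|v_{j+1}-v_j|},
\]
where the supremum is over integer sequences with $v_0=0$. Then $\E\Theta^2$ is bounded by a constant that depends only on the common law.
\end{lemma}

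\begin{proof}[Proof of Proposition \ref{prop:cost}]
Rescale the restriction of $\cL$ to the time block $[jr,(j+1)r]$ to a landscape on $[0,1]$. These $N$ landscapes are independent. Let $R_j(v)$ be the constant $R([0,1],v)$ of the $j$th one. Put
\[
x_j=r^{-2/3}\gamma(jr),\qquad v_j=\lfloor x_j\rfloor,\qquad\Delta_j=|v_{j+1}-v_j|,\qquad R_j=R_j(v_j).
\]

\medskip\noindent\textbf{Step 1: the environment along $\gamma$.}
We show that
\begin{equation}\label{eq:animal}
\E\sum_{j<N}\big(R_j^{24}+\Delta_j^2\big)\le CN.
\end{equation}
Let $P=\sum_jR_j^{24}\ge N$ and $Q=\sum_j\Delta_j^2$. Applying \eqref{eq:R} to $\gamma$ in each block gives
\[
N^{1/3}\cL(0,0;0,1)\le\sum_{j<N}\big[-(x_{j+1}-x_j)^2+R_j(3+\Delta_j)^\alpha\big]\le-Q/4+CP.
\]
Lemma \ref{lem:greedy} with $Y_j(v)=R_j(v)^{24}$, together with the Cauchy--Schwarz inequality, gives $P\le\Theta(N+\sqrt{NQ})$. These two inequalities imply
\[
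P+Q\le C(1+\Theta^2)N+CN^{1/3}|\cL(0,0;0,1)|,
\]
and \eqref{eq:animal} follows.

\medskip\noindent\textbf{Step 2: the hit blocks.}
By Lemma \ref{lem:path}(b), the rescaled geodesic stays within $w_j:=CR_j(1+\Delta_j)$ of $v_j$ during block $j$. Suppose that this block is hit. We apply Lemma \ref{lem:confine} to the rescaled block, with $z=v_j$ and $b=w_j$. The new piece on $[s_j,t_j]$ then has length at least $-Cr^{1/3}R_j^4w_j^{2\alpha}$. By \eqref{eq:R}, the removed piece of $\gamma$ has length at most $Cr^{1/3}R_jw_j^\alpha$ in absolute value. The block also accounts for at most two tolls. All these contributions are therefore bounded by
\[
\Gamma_j:=Cr^{1/3}R_j^4w_j^{2\alpha}\,\mathbf 1[\text{block $j$ is hit}].
\]
Given $\cL$, block $j$ is hit with probability at most $w_jr^{2/3}/A$. By Young's inequality and \eqref{eq:animal},
\begin{equation}\label{eq:hit}
\E\sum_j\Gamma_j\le Cr\,\E\sum_jR_j^6(1+\Delta_j)^{3/2}\le Cr\,\E\sum_j\big(R_j^{24}+\Delta_j^2\big)\le C.
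\end{equation}

\medskip\noindent\textbf{Step 3: the retained parts.}
Let $W^+$ and $W^-$ be the total lengths of the parts of $\gamma$ that are kept in $\gamma_N$ and lie to the right and left of $a$, respectively. Each is a sum of at most $N+1$ lengths of segments of $\gamma$. By Lemma \ref{lem:path}(a) and (b), every segment of $\gamma$ has length at most $CR([0,1],0)^2$. Subtracting the complementary segments from $\cL(0,0;0,1)$ gives a matching lower bound. So $W^\pm$ are integrable.

The reflection $x\mapsto-x$ preserves the law of $(\cL,a)$ and exchanges $W^+$ and $W^-$. Hence
\[
\E[\sigma_+W^++\sigma_-W^-]=\frac{\sigma_++\sigma_-}2\,\E[W^++W^-]\ge\frac{\sigma_++\sigma_-}2\Big(\E\cL(0,0;0,1)-\E\sum_j\Gamma_j\Big)\ge-C.
\]
For the two pieces added on $[-1,0]$ and $[1,2]$, we apply Lemma \ref{lem:confine} without rescaling, with $z=0$ and $b=A$. Their lengths have mean at least $-C$. One toll remains, which is at most $1$. Adding these contributions and using \eqref{eq:hit} once more completes the proof.
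\end{proof}

\section{Existence of profitable detours}\label{sec:detour}

It remains to prove Proposition \ref{prop:detour}. We describe the landscape outside $J$ in Section \ref{ssec:outer}, plant two heavy segments inside $J$ in Section \ref{ssec:spikes}, and combine the two in Section \ref{ssec:build}.

\subsection{The profiles outside a block}\label{ssec:outer}
For $J=[t,t+3\rho]\subset[1/3,2/3]$, put $f(x)=\cL(0,0;x,t)$ and $g(y)=\cL(y,t+3\rho;0,1)$. Let $z$ be the leftmost maximizer of $f+g$. For a function $\phi$ write
\[
\widetilde\phi(x)=\rho^{-1/3}\big(\phi(z+\rho^{2/3}x)-\phi(z)\big).
\]

\begin{lemma}\label{lem:outer}
There are constants $A_0,\Xi$ such that, for every such $J$, with probability at least $1/2$ we have $|z|\le A_0$ and
\begin{equation}\label{eq:outer}
\widetilde f(x)+\widetilde g(y)\le\Xi-|x|^{1/4}+(x-y)^2/100\qquad\text{for all }x,y\in\R.
\end{equation}
\end{lemma}
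\begin{proof}
By \eqref{eq:R} and \eqref{eq:Rtail}, we can choose $A_0$ so that, with probability at least $3/4$,
\[
f(x')+g(y')\le f(0)+g(0)-(|x'|+A_0)^{1/4}\qquad\text{whenever }\max(|x'|,|y'|)\ge A_0.
\]
On this event $|z|<A_0$. Also, since $\rho\le1$, \eqref{eq:outer} holds whenever $z+\rho^{2/3}x$ or $z+\rho^{2/3}y$ lies outside $[-A_0,A_0]$. So it suffices to restrict $f$ and $g$ to $[-A_0,A_0]$, and to show that \eqref{eq:outer} then fails with probability tending to zero as $\Xi\to\infty$, uniformly in $J$.

The functions $f$ and $g$ are independent. Each is a Brownian rescaling of a copy of $\cL(0,0;\cdot,1)$, with a time parameter in $[1/3,2/3]$. Their increments on $[-A_0,A_0]$ are thus images of the increments of these copies on $[-3A_0,3A_0]$, under maps that send Brownian motion to Brownian motion. By absolute continuity, an event of small Brownian probability has small probability for $(f,g)$, uniformly in $J$. We may therefore assume that $f$ and $g$ are independent Brownian motions of variance $2$.

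Then $S=f+g$ and $D=f-g$ are independent. Given $z$, the two halves of $-\widetilde S$ are multiples of Brownian meanders \cite{Den}. A meander is absolutely continuous with respect to a three-dimensional Bessel process on the same interval, with a density whose law does not depend on the interval \cite{Imhof}. The Bessel process almost surely grows faster than $x^{1/4}$. Hence, with probability tending to one as $u\to\infty$, uniformly in $\rho$,
\[
\widetilde S(x)\le u-4|x|^{1/4}\qquad\text{for all }x.
\]
Given $z$, the process $\widetilde D$ is the restriction of a two-sided Brownian motion. A union bound for its oscillation over unit intervals gives, again with probability tending to one,
\[
|\widetilde D(x)-\widetilde D(y)|\le u(1+|x|)^\alpha(1+|x-y|)^{3/2}\qquad\text{for all }x,y.
\]
Since $\widetilde S\le0$, we have $2(\widetilde f(x)+\widetilde g(y))\le\widetilde S(x)+\widetilde D(x)-\widetilde D(y)$. Young's inequality and $4\alpha<1/4$ now give \eqref{eq:outer}, with $\Xi$ depending only on $u$.
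\end{proof}

\subsection{Two heavy segments of nearly equal length}\label{ssec:spikes}

\begin{lemma}\label{lem:spikes}
For every integer $X\ge4$ and every $K\ge1$, there are $\tau\in(0,1/2)$ and $K'\ge K$ such that the following event has positive probability.
\begin{enumerate}[(i)]
\item There are paths $\pi_0:[0,\tau]\to(-1,1)$ and $\pi_X:[0,\tau]\to(X-1,X+1)$, both of length at least $K'-1$.
\item Every path $\pi$ on $[0,\tau]$ satisfies $\|\pi\|\le K'+3+|\pi(0)|^{1/8}-\osc(\pi)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the constants may depend on $K$, and $\tau$ is small. For $i\in\Z$ let $S_i$ be the supremum of the lengths of paths $[0,\tau]\to(i-1,i+1)$. These variables have a common law. By Lemma \ref{lem:local}, any finite collection of them with indices at mutual distance at least $2$ is independent. Let $R=R([0,\tau],0)$. By Lemma \ref{lem:path}(a),
\begin{equation}\label{eq:S0}
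S_0\le4R\tau^{1/4}.
\end{equation}

Let $\mathcal G=\{R\le\tau^{-1/2}\}$, so that $\PP[\mathcal G^c]\le Ce^{-c\tau^{-3/4}}$. On $\mathcal G$, a path with $o=\osc(\pi)\ge1$ satisfies
\begin{equation}\label{eq:wide}
\|\pi\|\le-o^2/\tau+C\tau^{-1/4}\big(o+|\pi(0)|^\alpha\big)\le|\pi(0)|^{1/8}-o^2.
\end{equation}
Here we used Lemma \ref{lem:path}(a) and the inequality $C\tau^{-1/4}y^\alpha\le y^{1/8}+C'\tau^{-1/2}$ for $y\ge0$.

Put $q(u)=\PP[S_0\ge u]$. By \eqref{eq:wide}, on $\mathcal G$ a geodesic from $(0,0)$ to $(0,\tau)$ of positive length stays in $(-1,1)$. So \eqref{eq:TW} and scaling give
\[
q(K)\ge\PP[\cL(0,0;0,\tau)\ge K]-\PP[\mathcal G^c]\ge e^{-C\tau^{-1/2}}.
\]
Let $n=\lceil4\tau^{-1/4}\rceil$. By \eqref{eq:S0}, $q(K+n)\le\PP[\mathcal G^c]<100^{-n}q(K)$. Hence there is a least $j\in\{0,\dots,n-1\}$ with $q(K+j+1)\le q(K+j)/100$. Set $K'=K+j$ and $p=q(K')$. By the minimality of $j$ we have $p\ge100^{-n}q(K)$, so $\PP[\mathcal G^c]=o(p^2)$ as $\tau\to0$.

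The event $\mathcal E=\{S_0\ge K',\,S_X\ge K'\}$ has probability $p^2$ and implies (i). If $i$ is one of the six integers within distance $1$ of $0$ or $X$, then $S_i$ is independent of one of $S_0,S_X$. Therefore
\[
\PP[\mathcal E,\ S_i\ge K'+1]\le p\,q(K'+1)\le p^2/100.
\]
Every other $S_i$ is independent of $\mathcal E$. By \eqref{eq:S0} and \eqref{eq:Rtail}, $\sum_i\PP[S_i>1+|i|^{1/8}]\to0$ as $\tau\to0$. So for small $\tau$, with probability at least $p^2/2$, both $\mathcal E$ and $\mathcal G$ occur and $S_i\le K'+1+|i|^{1/8}$ for all $i$.

On this event, (ii) follows from \eqref{eq:wide} if $\osc(\pi)\ge1$. If $\osc(\pi)<1$, then $\pi$ lies in some $(i-1,i+1)$, and $\|\pi\|\le S_i\le K'+2+|\pi(0)|^{1/8}$. This gives (ii) as well.
\end{proof}

\subsection{From heavy segments to a detour}\label{ssec:build}

\begin{proof}[Proof of Proposition \ref{prop:detour}]
Take $A_0$ and $\Xi$ from Lemma \ref{lem:outer}. Increase $\Xi$ so that $\PP[R([0,3],0)\le\Xi]\ge1/2$. The remaining constants will be chosen in the order $W$, $X$, $K$, and then $\tau$ and $K'$ from Lemma \ref{lem:spikes}.

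The restriction of $\cL$ to $J$ is independent of $(f,g)$. Translate it by $(-z,-t)$, and rescale it so that $J$ becomes $[0,3]$. The result is a directed landscape on $[0,3]$, still independent of $(f,g)$. We work in these coordinates from now on, and still write $\gamma$ for the transformed geodesic on $[0,3]$. It maximizes $\widetilde f(\pi(0))+\|\pi\|+\widetilde g(\pi(3))$ over all paths $\pi$ on $[0,3]$. Consider the following four independent events:
\begin{itemize}
\item the event of Lemma \ref{lem:outer};
\item $R([0,1],0)\le\Xi$;
\item the event of Lemma \ref{lem:spikes}, shifted to the time interval $[1,1+\tau]$;
\item $R([1+\tau,3],0)\le\Xi$.
\end{itemize}
Their intersection has probability at least some $p_*>0$ that does not depend on $J$. We assume that it occurs.

\medskip\noindent\textbf{Step 1: the geodesic stays near the first segment.}
In this step the constants depend only on $\Xi$. Joining $(0,0)$ and $(0,3)$ to the ends of $\pi_0$ by geodesics shows that
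\begin{equation}\label{eq:optlow}
\widetilde f(\gamma(0))+\|\gamma\|+\widetilde g(\gamma(3))\ge K'-C.
\end{equation}
Let $w=\max|\gamma|$. Let $o_1,o_2,o_3$ be the oscillations of $\gamma$ on $[0,1]$, $[1,1+\tau]$ and $[1+\tau,3]$, and let $o$ be their sum. Apply Lemma \ref{lem:path}(a) on the outer two intervals and Lemma \ref{lem:spikes}(ii) on the middle one. This gives
\begin{equation}\label{eq:optup}
\|\gamma\|\le K'+C(1+w)^{1/8}-o_1^2-o_2^2-o_3^2/2\le K'+C(1+w)^{1/8}-o^2/4.
\end{equation}
We have $|\gamma(0)-\gamma(3)|\le o$ and $w\le|\gamma(0)|+o$. So \eqref{eq:outer}, \eqref{eq:optlow} and \eqref{eq:optup} imply
\[
w^{1/4}\le|\gamma(0)|^{1/4}+o^2/5+C\le C(1+w)^{1/8}.
\]
Hence $w\le W$ for an integer $W$ that depends only on $\Xi$. By \eqref{eq:optup}, $\|\gamma\|\le K'+C$. Part (i) of the proposition follows for all $a\in[W+1,W+2]$.

\medskip\noindent\textbf{Step 2: the detour uses the second segment.}
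Take $X=W+4$, so that $\pi_X$ lies strictly to the right of $a$. Lemma \ref{lem:confine}, applied in $[0,1]$ and in $[1+\tau,3]$, gives four paths:
\begin{itemize}
\item from $(\gamma(0),0)$ to $(a,1/2)$, and from $(a,2)$ to $(\gamma(3),3)$, to the left of $a$;
\item from $(a,1/2)$ to the start of $\pi_X$, and from the end of $\pi_X$ to $(a,2)$, to the right of $a$.
\end{itemize}
Each has duration at least $1/2$ and endpoints within $W+5$ of the origin. So each has length at least $-C$, where $C$ again depends only on $\Xi$.

Let $\eta_1$ and $\eta_3$ be the two left paths. Let $\eta_2$ be the concatenation of the two right paths with $\pi_X$. Then
\[
\sigma_-\|\eta_1\|+\sigma_+\|\eta_2\|+\sigma_-\|\eta_3\|-\sigma_-\|\gamma\|\ge(\sigma_+-\sigma_-)K'-C(\sigma_++\sigma_-).
\]
The constant $C$ does not depend on $K$, $K'$ or $\tau$. Since $K'\ge K$, we can choose $K$ so that the right side is at least $3$. Undoing the scaling gives part (ii).
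\end{proof}

\appendix

\section{Two moment bounds}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:gate}]
Let $A_0\ge2$ be a constant to be chosen, and put $B=A_0+1$. Consider pairs of integers $(\ell,\delta)$ of equal parity, with $\ell\ge1$ and $|\delta|\le\min(\ell,B\ell^{2/3})$. Let $T^\circ$ be the maximal weight of an $\ell$-step path from the origin to position $\delta$ whose positions stay within $A_0\ell^{2/3}$ of the interval between $0$ and $\delta$. Such paths exist. Put
\[
V(\ell,\delta)=\ell^{-1/3}(\mu\ell/2-T^\circ)_+.
\]
We first show that $A_0$ can be chosen so that
\begin{equation}\label{eq:V}
\sup_{\ell,\delta}\E V(\ell,\delta)^4<\infty.
\end{equation}

Fix $\eps>0$ with $0.8^4(2+14\eps^{1/4})\le0.9$. By shear invariance there is $A_1$ such that, for every $y$, the following holds with probability at least $1-\eps/2$. The geodesic from $(0,0)$ to $(y,1)$ stays at distance less than $A_1$ from the straight segment, and its length is at least $-y^2-A_1$. Take $A_0=\max(2,2\chi(A_1+1))$. Apply Lemma \ref{lem:restr}(a) with $n=\lceil\ell/2\rceil$, along subsequences on which $\delta\ell^{-2/3}$ converges. This gives a constant $A'$ such that
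\[
\PP[V(\ell,\delta)>A']\le\eps\qquad\text{for all large $\ell$ and all admissible $\delta$.}
\]

For large $\ell$, split $(\ell,\delta)$ into two admissible pairs, each within a bounded distance of $(\ell/2,\delta/2)$. The regions allowed for the two halves lie in the region allowed for the whole. Since $2^{-1/3}<0.8$, we get $V(\ell,\delta)\le0.8(V_1+V_2)$, where $V_1$ and $V_2$ are the independent variables belonging to the halves.

Suppose that $\E V_i^4\le u$ for $i=1,2$. Then $(\E V_i^2)^{1/2}\le A'+\eps^{1/4}u^{1/4}$. Each of the fourteen mixed terms in $\E(V_1+V_2)^4$ is therefore at most $u^{3/4}(A'+\eps^{1/4}u^{1/4})$. Hence
\[
\E V(\ell,\delta)^4\le0.9u+14A'u^{3/4},
\]
which is at most $u$ if $u\ge(140A')^4$. For bounded $\ell$ there are finitely many pairs, each with a finite fourth moment. So \eqref{eq:V} follows by induction on $\ell$.

The case $(w(\ell),w(\ell))$ of the lemma is \eqref{eq:V} with $\delta=0$, because $w(\ell)>A_0\ell^{2/3}$.

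For the case $(0,w(\ell))$, put $\ell_k=\lfloor2^{-k}\ell\rfloor$, and stop at the first $k$ for which $\ell_k$ is below a large constant. We use a path that is at position $w(\ell_k)$ after $\ell_k$ steps, for each $k$. The initial piece has bounded length, and we fix it deterministically with positive positions. Each subsequent piece, from step $\ell_{k+1}$ to step $\ell_k$, corresponds to an admissible pair. Its allowed region has positions at least
\[
B\ell_{k+1}^{2/3}-A_0(\ell_{k+1}+1)^{2/3}>0.
\]
By \eqref{eq:V}, the total deficit has $L^4$ norm at most $C\sum_k\ell_k^{1/3}\le C\ell^{1/3}$.

The case $(w(\ell),0)$ follows by reversing the path, which changes its weight by that of one vertex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:greedy}]
Let $p_k=\PP[Y_0(0)\ge2^k]\le C2^{-4k}$. Define $\Theta_k\in[0,1]$ like $\Theta$, with $Y_j(v)$ replaced by $\mathbf 1[Y_j(v)\ge2^k]$. Then $\Theta\le2\sum_{k\ge0}2^k\Theta_k$.

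Suppose that $\Theta_k>u$, where $u\in(0,1]$. Then for some $n\ge N$ there are $h=\lceil un\rceil\le N$ sites $(j,v)$ with $Y_j(v)\ge2^k$, which have distinct values of $j$ and total spatial displacement at most $n$, starting from $0$. The number of possible choices of these sites is at most
\[
\binom Nh2^h\binom{n+h}h\le\Big(\frac{4e^2n^2}{h^2}\Big)^h\le\Big(\frac{30}{u^2}\Big)^h.
\]
Each choice occurs with probability $p_k^h$, by independence in $j$. Each value of $h$ arises from at most $2/u$ values of $n$. Therefore, if $30p_k/u^2\le1/2$,
\[
\PP[\Theta_k>u]\le\frac2u\sum_{h\ge1}\Big(\frac{30p_k}{u^2}\Big)^h\le\frac{120p_k}{u^3}.
\]
Otherwise the last expression exceeds $1$, and the bound holds trivially. Integrating gives $(\E\Theta_k^2)^{1/2}\le Cp_k^{1/3}\le C2^{-4k/3}$. Multiplying by $2^k$ and summing over $k$ completes the proof.
\end{proof}

\end{document}
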